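# A "Gaussian" for spheres of every dimension, uniformly accurate in angle and time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a formula $Q$ for the diffusion propagator $K$ on the sphere $S^d$ and prove that $Q\le K\le \frac{d}{d-1}Q$ for all $d\ge2$, all times and all angles, the antipode included. The formula is an elementary function of a shifted angle, which solves one monotone scalar equation. The best previous upper and lower bounds differ by a factor exponential in $d$. With one extra Bessel factor the relative error at time $\tau$ becomes $O(\min(d\tau^2,1/d))$, uniformly in all parameters. The formula also gives an exact algorithm for the angular displacement whose expected cost is bounded independently of the time step and the dimension.

**Introduction:** Brownian motion on a sphere describes molecules on vesicles, the tangent of a stiff polymer and, in high dimension, the noise in some generative models. Its propagator is an oscillating series, which is hard to use at short times.

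Ghosh, Samuel and Sinha [1] proposed the semiclassical propagator as a spherical "Gaussian" and based an approximate simulation method on it. Their formula has no error bound and diverges at the antipode, where the short-time asymptotics change form [2]. High dimension brings a further difficulty. Miele and Bogunovic [3] report a range of times at $d=128$ in which the series suffers severe cancellation while the short-time approximation is already inaccurate.

Nowak, Sjögren and Szarek [4] determined the propagator up to unspecified factors depending on $d$. Nowak, Plewa and Szarek [5] made these factors explicit, and theirs are the best global bounds we know of. The gap between their bounds is exponential in $d$. They suggest that exponential growth is unavoidable for bounds of their shape, and leave the choice of a better expression open.

For simulation, Mijatović, Mramor and Uribe Bravo [6] derived an exact algorithm from the Wright–Fisher sampler of Jenkins and Spanò [7]. Its running time and stability deteriorate for short steps, and they suggest an approximation below $\tau=0.05$.

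In this Letter we take the saddle point in an energy variable rather than in the space of paths. This replaces the exponential gap by $d/(d-1)$ and gives exact sampling at bounded cost.

**Theory:** For diffusion constant $D$ and radius $R$, put

$$\tau=2Dt/R^2,\qquad \lambda=\frac{d-1}2,\qquad s=\lambda\tau .$$

The propagator per unit area of the unit sphere, at geodesic distance $\theta$, is the Gegenbauer series

$$K(\theta,\tau)=\frac{\Gamma(\lambda+1)}{2\pi^{\lambda+1}}\sum_{l\ge0}\frac{l+\lambda}{\lambda}\,e^{-l(l+2\lambda)\tau/2}\,C_l^\lambda(\cos\theta).\tag{1}$$

Up to normalisation, the approximation of [1] is

$$(2\pi\tau)^{-d/2}\,(\theta/\sin\theta)^{\lambda}\,e^{-\theta^2/2\tau}.\tag{2}$$

For real $E=z^2<\pi^2$, so that $z$ is real or imaginary, define

$$j(E)=\frac{\sin z}{z}=\prod_{n\ge1}\Big(1-\frac{E}{n^2\pi^2}\Big),\qquad q(E)=\frac{1-z\cot z}{z^2}=\sum_{n\ge1}\frac{2}{n^2\pi^2-E},$$

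and $\sigma^2=1-sq$. Note that $j'/j=-q/2$. We fix the shifted angle $z$ by

$$\cos\theta=\cos z-s\,\frac{\sin z}{z},\qquad z^2<\theta^2.\tag{3}$$

We show below that (3) has exactly one solution $z^2=E_*$, and that $\sigma^2>0$ there. Equation (3) is the dispersion relation of the lowest band of the attractive Kronig–Penney model. Our formula is

$$\boxed{\;Q(\theta,\tau)=\frac{e^{\lambda^2\tau/2-\lambda}}{(2\pi\tau)^{d/2}}\Big(\frac{z}{\sin z}\Big)^{\lambda}\frac{e^{-z^2/2\tau}}{\sqrt{1-s(1-z\cot z)/z^2}}\;}\tag{4}$$

For fixed $d$ and $\theta<\pi$ we have $z^2=\theta^2-2s+O(s^2)$, so (4) reduces to (2) as $\tau\to0$.

**Theorem 1.** *For all $d\ge2$, $\tau>0$ and $0\le\theta\le\pi$,*

$$Q\le K\le\frac{d}{d-1}\,Q.$$

To refine this, define

$$M=\sqrt{\pi y(1+k^2)}\;e^{\lambda-y}\,k^{1/2-\lambda}I_{\lambda-1/2}(ky),\qquad k=\frac{2\pi(\pi-\theta)}{\pi^2+(\pi-\theta)^2-z^2},\qquad y=\frac{2\lambda}{1-k^2}.$$

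Here $I$ is the modified Bessel function, $0\le k<1$, and the value at $k=0$ is taken by continuity.

**Theorem 2.** *There is an absolute constant $C$ such that, in the same range,*

$$\Big|\frac{MQ}{K}-1\Big|\le C\min\Big(\lambda\tau^2,\frac1\lambda\Big)\le C\tau,\qquad\qquad \frac KQ-1\le \frac{C\lambda\tau^2}{(\pi-\theta)^2}.$$

On $S^2$ the relative error of (2) is first order in $\tau$ at fixed angle, and unbounded near the antipode. The error of $Q$ is second order at each $\theta<\pi$, and that of $MQ$ is second order on the whole sphere.

The table compares the ratio of upper to lower bound with that in Theorems 4 and 5 of [5], where long times are treated separately.

| dimension | Ref. [5] | Theorem 1, all $\tau$ |
|---|---|---|
| $d=2$ | more than $9$, for $\tau\le4\pi^2$ | $2$ |
| $d\ge3$ | more than $3^{d-1}$, for $\tau\le 4/(d-\frac12)$ | $d/(d-1)$ |

The lower constant in Theorem 1 is optimal, by Theorem 2. The order $1/d$ of the gap is also optimal for $Q$. Indeed, we shall see that as $\tau\to\infty$ the ratio $K/Q$ tends to Stirling's ratio

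$$\Gamma^*(\lambda)=\frac{\Gamma(\lambda)}{\sqrt{2\pi}\,\lambda^{\lambda-1/2}e^{-\lambda}}=1+\frac1{12\lambda}+\cdots .$$

We use the standard facts that $\Gamma^*$ is decreasing and that $1<\Gamma^*(\lambda)<e^{1/(12\lambda)}$.

**Derivation of the Main Result:** We write $K/Q$ as a contour integral and bound it along the path of steepest descent.

*An exact integral.* For $E=z^2$ with $\operatorname{Im}z>0$, let

$$\begin{aligned}\Phi(E)&=-\frac{E}{2s}-\log(2\cos z-2\cos\theta)\\&=-\frac E{2s}+iz-\log\big(1-e^{i(z+\theta)}\big)-\log\big(1-e^{i(z-\theta)}\big),\end{aligned}\tag{5}$$

with principal logarithms in the second line. The Gegenbauer generating function reads

$$(2\cos z-2\cos\theta)^{-\lambda}=\sum_l C_l^\lambda(\cos\theta)\,e^{i(l+\lambda)z}.$$

Multiply by $ze^{-z^2/2\tau}$ and integrate term by term along a line $\operatorname{Im}z=\beta>0$. Comparison with (1) gives

$$K=\frac{\Gamma(\lambda+1)}{2\pi^{\lambda+1}}\,\frac{e^{\lambda s/2}}{s\sqrt{2\pi\tau}}\;\operatorname{Im}\int e^{\lambda\Phi(E)}\,dE,\tag{6}$$

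where the path is the image of the half-line $\operatorname{Re}z\ge0$. Integral representations of this type are classical [8].

The function $\cos\sqrt E-\cos\theta$ is entire of order $\frac12$. Its zeros, listed with multiplicity, are $E_n=(\theta+2\pi n)^2$ for $n\in\mathbb Z$. Hence $\Phi$ is analytic off $[\theta^2,\infty)$ and real for $E<\theta^2$, and Hadamard's factorisation gives

$$\Phi'(E)+\frac1{2s}=\frac{j(E)}{2(\cos z-\cos\theta)}=\sum_{n\in\mathbb Z}\frac1{E_n-E}.\tag{7}$$

The sum increases from $0$ to $\infty$ on $(-\infty,\theta^2)$. So $\Phi'$ has exactly one zero $E_*$ there, and this is equation (3). Differentiating (7) at $E_*$ gives

$$B^2:=\sum_n(E_n-E_*)^{-2}=\frac{\sigma^2}{4s^2},$$

which shows that $\sigma^2>0$.

Put $a_n=1/[B(E_n-E_*)]$ and $\zeta=B(E-E_*)$. Then $a_n>0$, $\sum a_n<\infty$, $\sum a_n^2=1$, and

$$\Psi(\zeta):=\Phi(E)-\Phi(E_*)=\sum_n\big[-\log(1-a_n\zeta)-a_n\zeta\big].$$

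Since $e^{\lambda\Phi(E_*)}=(2sj)^{-\lambda}e^{-E_*/2\tau}$, equation (6) becomes

$$\frac KQ=\frac J{J_1},\qquad J=\operatorname{Im}\int_0^\infty e^{\lambda\Psi(\zeta)}d\zeta,\qquad J_1=\frac{\pi\lambda^{\lambda-1}e^{-\lambda}}{\Gamma(\lambda)}=\frac{\sqrt{\pi/2\lambda}}{\Gamma^*(\lambda)}.\tag{8}$$

We have moved the starting point along the real axis, which does not affect the imaginary part.

By (5), $|e^{\lambda\Phi}|\le\text{const}\cdot e^{-\operatorname{Re}E/2\tau}$ whenever $\operatorname{Im}z$ is bounded away from zero. We may therefore use any path in the upper half-plane on which $\operatorname{Im}z$ and $\operatorname{Re}E/|E|$ are eventually bounded below by positive constants.

The number $J/\pi$ is the density, at its mean, of a sum of independent gamma variables of shape $\lambda$ and scales $a_n$. The number $J_1/\pi$ is the same density for a single variable of scale one. Thus (4) is a rescaled saddle point approximation in the sense of Daniels [9]. Gamma sums related to the cases $\theta=0,\pi$ appear in [10].

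*The path of steepest descent.* Write $\zeta=\xi+i\eta$ with $\eta>0$. Put $x_n=a_n\eta\le\eta$ and $\phi_n=-\arg(1-a_n\zeta)\in(0,\pi)$. Then

$$\operatorname{Im}\Psi=\sum_n(\phi_n-x_n),\qquad \Psi'=\zeta\sum_n\frac{a_n^2}{1-a_n\zeta},\qquad \operatorname{Im}\Psi'=\eta\sum_n\frac{a_n^2}{|1-a_n\zeta|^2}.\tag{9}$$

For fixed $\eta$, the function $\operatorname{Im}\Psi$ has positive derivative in $\xi$, is negative at $\xi=0$, and tends to infinity with $\xi$. It therefore vanishes on a smooth curve $\xi=\xi(\eta)>0$.

On this curve, (5) gives $|\operatorname{Re}z\,\operatorname{Im}z/s-\operatorname{Re}z|<\pi$. As $\eta\to\infty$ the product $\operatorname{Re}z\operatorname{Im}z$ diverges, so $\operatorname{Re}z\to\infty$ and $\operatorname{Im}z\to s$. The curve is thus an admissible path. With $v(\eta)=-\Psi(\xi(\eta)+i\eta)$, which is real,

$$J=\int_0^\infty e^{-\lambda v(\eta)}\,d\eta.\tag{10}$$

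*Lower bound.* This step adapts Tang's argument [11] for finite sums of exponential variables, which arose in the study of sections of a simplex.

Let $\eta<\pi$. By (9), some $n$ has $\phi_n\le x_n$. For this $n$,

$$\frac\xi\eta=\frac1{x_n}-\cot\phi_n\le\frac1{x_n}-\cot x_n\le\frac1\eta-\cot\eta .$$

In particular the curve starts at the origin, and $v(0)=0$.

The imaginary part of $d\zeta/d\eta=-v'/\Psi'$ gives $v'=|\Psi'|^2/\operatorname{Im}\Psi'$. By (9) and the Cauchy–Schwarz inequality,

$$v'\le\frac{|\zeta|^2}{\eta}\le\frac{(1-\eta\cot\eta)^2+\eta^2}{\eta}=v_1',\qquad v_1(\eta):=1-\eta\cot\eta+\log\frac{\eta}{\sin\eta}.$$

Hence $v\le v_1$ on $(0,\pi)$. Hankel's integral for $1/\Gamma(\lambda)$, taken along $\zeta=1-\eta\cot\eta+i\eta$, states that $J_1=\int_0^\pi e^{-\lambda v_1}d\eta$. Therefore $J\ge J_1$.

*Upper bound.* Fix a point of the curve. Define $\omega\in(0,\pi/2)$ by $\tan\omega=\xi/\eta$, and set

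$$m=\sin2\omega,\qquad \ell(x)=x^2-mx+\cos^2\omega>0,\qquad d\nu(x)=\sum_n\mathbf 1_{[0,x_n]}(x)\,\frac{x\,dx}{\ell(x)}.$$

In $\Psi=\sum_n\int_0^{a_n\zeta}u\,du/(1-u)$, substitute $u=x(\tan\omega+i)$. This gives

$$\Psi=\int\big[-\cos2\omega-x\tan\omega+i(m-x)\big]\,d\nu(x).$$

The imaginary part says that $\nu$, once normalised, has mean $m$. Since $\cos2\omega+m\tan\omega=1$, the real part says that $\nu$ has total mass $v$. Also $\int\ell\,d\nu=\sum x_n^2/2=\eta^2/2$. Writing $\langle\cdot\rangle$ for averages under $\nu/v$, we obtain

$$\rho^2:=\frac{\eta^2}{2v}=\langle x^2\rangle-m^2+\cos^2\omega,\qquad \cos^2\omega\le1-\frac{m^2}4.\tag{11}$$

We bound $\langle x^2\rangle$ in two ways.

First, for $c\ge m$ and $x>0$, the difference $\ell(x)-\ell(c)=(x-c)(x+c-m)$ has the sign of $x-c$. Hence

$$\frac{x-c}{\ell(x)}\le\frac{x-c}{\ell(c)}.$$

With $c=m$, this and $\int(x-m)\,d\nu=0$ give $\sum(x_n^3/3-mx_n^2/2)\ge0$, so $m\le2\eta/3$. We may then take $c=3\eta/4$, which gives

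$$\int x(x-c)\,d\nu\le\frac1{4\ell(c)}\sum_n x_n^3(x_n-\eta)\le0 .$$

Thus $\langle x^2\rangle\le\frac34\eta m$, and (11) yields

$$\rho^2\le1+\tfrac34\eta m-\tfrac54m^2\le1+\tfrac9{80}\eta^2.\tag{12}$$

Second, the weight $x^2/\ell(x)$ decreases for $x\ge\cot\omega$. Its centre of mass on $[0,x_n]$ is therefore at most $(x_n+\cot\omega)/2$. Summing over $n$ gives $\langle x^2\rangle\le m(\eta+\cot\omega)/2=\frac12\eta m+\cos^2\omega$, so

$$\rho^2\le2+\tfrac12\eta m-\tfrac32m^2\le2+\tfrac1{24}\eta^2.\tag{13}$$

We claim that $\rho^2(\rho-1)\le\frac7{60}\eta^2$. This is trivial for $\rho\le1$, and three cases remain.

- If $1<\rho\le1.65$, then $\rho^2/(\rho+1)\le\frac{28}{27}$, and (12) gives the claim.
- If $1.65\le\rho\le3$, then by (13) it suffices that $\rho^3-3.8\rho^2+5.6\le0$. This cubic is convex on the interval and negative at both ends.
- If $\rho\ge3$, the first inequality in (13) and $m\le1$ give $\eta\ge2(\rho^2-2)\ge\frac{14}9\rho^2$. Hence $\frac7{60}\eta^2\ge\rho^4/4\ge\rho^2(\rho-1)$.

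The claim is equivalent to $\eta\le\sqrt{2v}\,(1+\frac7{30}v)$. It bounds the length of each set $\{\eta:v(\eta)\le w\}$, so (10) gives

$$J\le\int_0^\infty\lambda e^{-\lambda w}\sqrt{2w}\Big(1+\frac{7w}{30}\Big)dw=\sqrt{\frac\pi{2\lambda}}\Big(1+\frac7{20\lambda}\Big).$$

Therefore $K/Q\le\Gamma^*(\lambda)(1+0.35/\lambda)$. For $d=2$ the right side is $1.7\sqrt{e/2}<2$. For $\lambda\ge1$ we have $\Gamma^*\le1+0.09/\lambda$, so the right side is less than $1+1/(2\lambda)=d/(d-1)$. This proves Theorem 1. ∎

*The refined estimates.* For a probability measure $\mu$ on $[0,1]$, define

$$\psi_b(\zeta)=\int_0^\zeta\frac{u\,du}{1-bu},\qquad\Psi_\mu=\int\psi_b\,d\mu(b),\qquad J(\mu)=\operatorname{Im}\int_0^{\infty e^{7\pi i/20}}e^{\lambda\Psi_\mu}\,d\zeta .$$

Then $J=J(\mu_*)$ for $\mu_*=\sum a_n^2\delta_{a_n}$. Also $J(\delta_1)=J_1$ and $J(\delta_0)=\sqrt{\pi/2\lambda}$. All implied constants in this part are absolute.

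Let $\zeta=re^{i\alpha}$ with $|\alpha-7\pi/20|\le\pi/20$. In this sector,

$$\partial_r\operatorname{Re}\psi_b=r\,\frac{\cos2\alpha-br\cos\alpha}{|1-b\zeta|^2}\le-0.3\,r\,\frac{1+br}{1+b^2r^2}\le-0.3\min(r,1).$$

Hence $\operatorname{Re}\Psi_\mu\le-0.15\min(r^2,r)$. For $\lambda\ge\frac12$ we have $\lambda\min(r^2,r)\ge r\sqrt{\lambda/2}-\frac18$, so

$$|e^{\lambda\Psi_\mu}|\le2e^{-\sqrt\lambda\,r/10}.\tag{14}$$

Let $\mu,\mu'$ be the laws of random variables $b,b'$ with $\mathbb E|b-b'|=\Delta$. In the sector $|1-bu|\ge0.8$, and

$$\psi_b=\frac{\zeta^2}2+\frac{b\zeta^3}3+\int_0^\zeta\frac{b^2u^3\,du}{1-bu}.$$

It follows that $\Psi_\mu-\Psi_{\mu'}=\kappa\zeta^3+O(\Delta r^4)$, with $\kappa$ real and $|\kappa|\le\Delta/3$. With (14), it also follows that every mixture $\tilde\mu$ of $\mu$ and $\mu'$ satisfies

$$e^{\lambda\Psi_{\tilde\mu}}=e^{\lambda\zeta^2/2}+O\big(\lambda r^3e^{-\sqrt\lambda r/10}\big).$$

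The derivative of $J$ along the segment of mixtures is $\operatorname{Im}\int\lambda(\Psi_\mu-\Psi_{\mu'})e^{\lambda\Psi_{\tilde\mu}}d\zeta$. The leading integral $\lambda\kappa\int\zeta^3e^{\lambda\zeta^2/2}d\zeta=2\kappa/\lambda$ is real and drops out. Consequently

$$|J(\mu)-J(\mu')|=O(\Delta)\int_0^\infty(\lambda r^4+\lambda^2r^6)\,e^{-\sqrt\lambda r/10}\,dr=O(\Delta\lambda^{-3/2}).$$

Since $J\ge J_1>\lambda^{-1/2}$, taking $\mu=\mu_*$ gives

$$J(\mu')/J=1+O(\Delta/\lambda).\tag{15}$$

The two largest scales are $a_0$ and $a_{-1}$. Put $\epsilon=1-a_0^2-a_{-1}^2$. Since $E_n-E_*>4\pi n(\pi n+\theta)$,

$$\sum_{n\ne0,-1}\frac1{E_n-E_*}\le\frac{\pi^2/6+1}{4\pi^2}<\frac1{14}.$$

For $s\le1$, equation (7) then gives $B\ge1/(E_0-E_*)\ge3/(14s)$. Hence $\epsilon\le s^2/9$ and $a_{-1}\le s/(\pi-\theta)$. For all $s$ we therefore have

$$\epsilon\le\min(s^2,1),\qquad 1-a_0^2=O\big(s^2/(\pi-\theta)^2\big).$$

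Taking $\mu'=\delta_1$, for which $\Delta\le2(1-a_0^2)$, and using $K/Q\le2$ proves the second estimate of Theorem 2.

For the first, let $a_i'=a_i/\sqrt{1-\epsilon}$ for $i=0,-1$, and take $\mu'=\sum_i a_i'^2\delta_{a_i'}$. Move the mass $a_i^2$ from $a_i$ to $a_i'$, a distance at most $\epsilon$. The remaining mass $\epsilon$ moves a distance at most one, so $\Delta\le2\epsilon$.

It remains to evaluate $J(\mu')$. The inverse Laplace transform of $(p^2-k^2)^{-\lambda}$ shows that two independent gamma variables of shape $\lambda$ and rates $1\mp k$ have a sum with density

$$f(w)=\frac{\sqrt\pi\,(1-k^2)^\lambda}{\Gamma(\lambda)}\Big(\frac w{2k}\Big)^{\lambda-1/2}e^{-w}I_{\lambda-1/2}(kw).$$

Its mean is $y$. Our $k$ equals $(a_0-a_{-1})/(a_0+a_{-1})$, so rescaling gives

$$J(\mu')=\pi f(y)\,\frac{\sqrt{2(1+k^2)}}{1-k^2}=MJ_1 .$$

Now (15) completes the proof of Theorem 2. ∎

Finally, as $\tau\to\infty$ we have $E_*\to-\infty$. Then $a_n/a_0\to1$ for each $n$, which forces $a_0\to0$. Taking $\mu'=\delta_0$ in (15) gives the limit $K/Q\to\Gamma^*(\lambda)$ stated earlier.

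**Simulation Algorithm:** A Brownian step from $\hat n$ ends at $\hat n\cos\theta+\hat e\sin\theta$, where $\hat e$ is an independent uniform unit tangent vector. The task is to sample $\theta$. We sample $E_*$ instead, so that (3) never has to be solved. Define

$$X(E)=\cos z-sj(E),\qquad W(E)=E-s^2+2s\,z\cot z .$$

Then $1-X^2=j^2W$ and $X'=-j\sigma^2/2$.

If $E<\pi^2$ and $W(E)>0$, then $X(E)=\cos\theta$ for some $\theta\in(0,\pi)$, and $\cos z>\cos\theta$ forces $E<\theta^2$. So $\theta\mapsto E_*$ is a bijection from $(0,\pi)$ onto

$$\mathcal I=\{E<\pi^2:W(E)>0\}.$$

The density of $\theta$ is $|S^{d-1}|K\sin^{d-1}\theta$. After the change of variables, $E_*$ has density $p\,J/J_1$, where

$$p(E)=\frac{e^{\lambda s/2-\lambda}}{\Gamma(d/2)(2\tau)^{d/2}}\;\sigma\,j^\lambda\,W^{\lambda-1/2}\,e^{-E/2\tau}$$

on $\mathcal I$, and $p=0$ elsewhere. Since $X(-s^2)=e^{-s}$, the point $-s^2$ lies in $\mathcal I$. Set

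$$p_0=p(-s^2),\qquad\gamma=-\frac{p'(-s^2)}{p_0^2},\qquad h(u)=\begin{cases}e^{-\gamma u},&|u|\le1,\\ e^{1-|u|},&|u|>1.\end{cases}$$

The algorithm uses a log-concave envelope and a lazily evaluated acceptance test, two standard devices described by Devroye [12].

1. Draw $u$ with density proportional to $h$, and put $E=-s^2+u/p_0$. Restart if $E\notin\mathcal I$.
2. Put $\theta=\arccos X(E)$. Draw $V$ uniformly between $0$ and $\frac d{d-1}\,p_0h(u)/p(E)$.
3. Return $\theta$ if $V\le1$. Restart if $V>d/(d-1)$.
4. Otherwise compute the estimates (16) of $J/J_1$ for $N=1,2,\dots$, until their error bound decides whether $V\le J/J_1$. Return $\theta$ if so, and restart if not.

We count arithmetic operations, comparisons, uniform random numbers, and evaluations of elementary functions and of $\Gamma$ at unit cost.

**Theorem 3.** *The output has exactly the law of the angular displacement at time $\tau$. The expected number of trials is less than $5.23\,d/(d-1)$, and each trial reaches step 4 with probability at most $1/d$. The expected total cost, including set-up, is bounded by a constant independent of $d$ and $\tau$.*

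*Proof.* The expansions of $j$ and $q$ show that $\log j$, $\sigma^2$ and $z\cot z=1-Eq$ are concave in $E$. Hence $\mathcal I$ is an interval and $p$ is log-concave. Theorem 1 gives $\int p\le1$.

We first check that $p(E)\le p_0h(u)$. For $|u|\le1$ this is the tangent bound for $\log p$. For $|u|>1$, write $p(E)=p_0e^{-A}$. Log-concavity gives

$$1\ge\int p\ge|u|\,\frac{1-e^{-A}}A .$$

This forces $A>0$ and $|u|\le A/(1-e^{-A})\le1+A$, as required.

By Theorem 1, the procedure is therefore rejection sampling from $pJ/J_1$. The expected number of trials is $\frac d{d-1}\int h$, and step 4 is reached with probability at most $1/d$.

To bound $\int h$, put $\chi^2=(e^{2s}-1-2s)/(2s^2)$. At $E=-s^2$, direct substitution gives

$$jW=2se^{-s},\qquad\frac{W'}W=\frac{1+sq}{2s},\qquad\sigma^2=\frac1s-\frac2{e^{2s}-1}\ge\frac1{1+s},$$

and then

$$p_0=\frac{\lambda^{\lambda+1/2}e^{-\lambda}}{\Gamma(\lambda+\frac12)}\,\frac{\chi}{2s},\qquad\gamma p_0=\frac1{4s}\Big[1+sq+\frac{2s^2q'}{\sigma^2}\Big].$$

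For $E<0$ we have $q\le\frac13$ and $q'\le\frac1{45}$. The square of the bracket is therefore at most

$$\Big(1+\frac s3+\frac{2s^2(1+s)}{45}\Big)^2=1+\frac{2s}3+\frac{s^2}5+\frac{16s^3}{135}+\frac{64s^4+8s^5+4s^6}{2025}.$$

This is dominated term by term by $\chi^2=\sum_{n\ge0}2^{n+1}s^n/(n+2)!$.

The duplication formula and the monotonicity of $\Gamma^*$ give $\Gamma(\lambda+\frac12)\le\sqrt{2\pi}\,\lambda^\lambda e^{-\lambda}$. Hence $0<\gamma\le\sqrt{\pi/2\lambda}\le\sqrt\pi$, and

$$\int h=2+\frac{2\sinh\gamma}\gamma<5.23 .$$

For step 4, write $\sqrt\lambda\,J=\operatorname{Im}\int_{\mathbb R}F(w)\,dw$, where

$$F(w)=e^{w+7\pi i/20}\exp\Big[\lambda\Psi\big(\lambda^{-1/2}e^{w+7\pi i/20}\big)\Big].$$

By (5), each value of $F$ takes a fixed number of operations.

We use Theorem 5.1 of [13]. It applies to a function analytic in a strip $|\operatorname{Im}w|<a$ that tends uniformly to zero at infinity and has $L^1$ norm at most $L$ on each horizontal line. The trapezoidal rule of step $1/N$ then has error at most $2L/(e^{2\pi aN}-1)$.

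By (14) we may take $a=\pi/20$ and $L=20$. Also $|F(w)|\le400e^{-|w|}$ on the real axis, so the nodes with $|w|>N$ contribute at most $800e^{-N}$. Since $\sqrt\lambda J_1>1$,

$$\Big|\frac J{J_1}-\frac1{N\sqrt\lambda\,J_1}\sum_{|n|\le N^2}\operatorname{Im}F(n/N)\Big|\le\varepsilon_N:=1000\,e^{-0.9N}.\tag{16}$$

Given $E$, the variable $V$ has density at most one. The test is therefore still undecided after stage $N$ with probability at most $4\varepsilon_N$. Stage $N$ costs $O(N^2)$, so the expected cost of a trial is bounded by an absolute constant. Wald's identity completes the proof. ∎

Forming the displaced vector from $\theta$ takes a further $O(d)$ operations.

## Conclusion

Evaluating the semiclassical propagator at the shifted angle (3), with the prefactor in (4), gives a formula valid at all angles, times and dimensions. It lies within a factor $d/(d-1)$ of the exact propagator. With the Bessel factor, its relative error vanishes uniformly as either $\tau\to0$ or $d\to\infty$. In the variable $z^2$ the approximate law is log-concave, which makes exact sampling possible at bounded cost.

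We have not optimised the upper constant in Theorem 1 or evaluated the constant in Theorem 2. Theorem 3 counts operations on real numbers, and we report no floating-point tests. The proofs depend on the zeros $E_n$ being real, so hyperbolic space would need a different argument.
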